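# A short proof of Pasquier's classification of smooth horospherical varieties of Picard number one

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over $\mathbb C$. Let $G$ be a connected reductive group. A normal $G$-variety is *horospherical* if it has an open orbit containing a point fixed by a maximal unipotent subgroup. This orbit is a torus bundle over a flag variety, and the dimension of the torus is the *rank*.

We give a new proof of the following theorem [Pa, Theorem 0.1]. Simple roots are numbered as in [Bo].

**Theorem A (Pasquier).** *Let $X$ be a smooth projective horospherical $G$-variety of Picard number one. Then either*

*(i) $X$ is homogeneous, or*

*(ii) $X$ has rank one, and $\operatorname{Aut}X$ is a connected non-reductive linear algebraic group acting with exactly two orbits.*

*In case (ii), $X$ is determined by its two closed $G$-orbits $Y=G/P_\alpha$ and $Z=G/P_\beta$. Only one simple factor of $G$ acts nontrivially. Its type and the simple roots $\alpha,\beta$ form one of these triples:*

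1. $(B_m,\alpha_{m-1},\alpha_m)$, $m\ge3$;
2. $(B_3,\alpha_1,\alpha_3)$;
3. $(C_m,\alpha_{i+1},\alpha_i)$, $m\ge2$, $1\le i\le m-1$;
4. $(F_4,\alpha_2,\alpha_3)$;
5. $(G_2,\alpha_2,\alpha_1)$.

*Every triple occurs. The closed orbit of $\operatorname{Aut}X$ is $Z$, and the blow-up of $X$ along $Z$ still has two orbits.*

**Previous work.** The only proof I know is Pasquier's; later accounts such as [GPPS] and [Ka] quote it. It rests on the Luna–Vust classification by colored fans and on the smoothness criterion for horospherical varieties, due to Pasquier and to Timashev (see [Ti]). These lead to eight families. Three are identified, one at a time, with homogeneous spaces. The other five need separate Weyl group computations. Their automorphism groups are then found using two blow-ups, Blanchard's lemma and the known automorphism groups of flag varieties.

**What is new.** The proof in §§1–5 uses no theory of spherical varieties. Beyond basic algebraic geometry and algebraic groups, it needs only highest weight theory, Dynkin diagrams and the Borel–Weil theorem.

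- The section ring gives a linear model of $X$ directly. This replaces colored fans.
- A smooth cone is a linear space. This replaces the smoothness criterion.
- One comparison of root lengths handles all eight families: $X$ is homogeneous exactly when the diagram is simply laced. No variety has to be identified.
- Non-reductivity is read off from block matrices. Connectedness follows by applying the classification a second time, to a Levi subgroup of $\operatorname{Aut}X$.

From [Pa] I keep the model in $\mathbb P(V_\alpha\oplus V_\beta)$, the choice of two closest marked nodes, and the use of Borel–Weil on normal bundles and of inner automorphisms. Section 2 is in the spirit of [VP] and of the Cox ring computations in [Br2]. The two vector bundles in §3 make $X$ a "drum" in the sense of [ORSW].

Section 6 is a supplement and is not needed for Theorem A. It applies the same root-length argument to Pasquier's companion theorem on two-orbit varieties [Pa, Theorem 0.2], and shows that the list there needs one more entry.

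## 1. Preliminaries

After passing to a finite cover, $G$ is a product of a torus and simply connected simple groups. Line bundles on normal $G$-varieties are then linearizable.

Fix opposite Borel subgroups $B=TU$ and $B^-$. The nodes of the Dynkin diagram $\Gamma$ are the simple roots. A node $\alpha$ has a fundamental weight $\omega_\alpha$ and a maximal parabolic subgroup $P_\alpha\supset B$. We write $V(\lambda)$ for the simple module of highest weight $\lambda$, and $\mathbb P(V)$ for the space of lines in $V$.

We use three standard facts about a parabolic subgroup $P\supset B$.

- **(F1)** A $G$-variety with an equivariant map to $G/P$ is $G\times^PF$, where $F$ is the fibre. It is smooth if and only if $F$ is smooth.
- **(F2)** (Borel–Weil) Let $W$ be a simple $P$-module of lowest weight $-\mu$. The space of sections of $G\times^PW$ is $V(\mu)^*$ if $\mu$ is dominant, and zero otherwise.
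- **(F3)** Let $\lambda$ be a dominant character of $P$. A lowest weight vector of $V(\lambda)^*$ has divisor $\sum_\alpha\langle\lambda,\alpha^\vee\rangle S_\alpha$ on $G/P$, where the $S_\alpha$ are the $B^-$-stable Schubert divisors.

Call a node *standard* if it is an end of a component of type $A_r$ ($r\ge1$), or the short end of a component of type $C_r$ ($r\ge2$). These nodes give the standard representations of $\mathrm{SL}_{r+1}$ and $\mathrm{Sp}_{2r}$, which are transitive on lines. The converse is classical.

**Lemma 1.** *Let $W$ be a module of dimension at least two for a connected reductive group $L$ that is transitive on $\mathbb P(W)$. Then $W$ is simple, and its highest weight $\lambda$ restricts on $[L,L]$ to the fundamental weight of a standard node. Its lowest weight is $\lambda-\theta$, where $\theta$ is the highest root of the component containing that node.*

*Proof.* Transitivity gives $W=\mathbb Cw+\mathfrak l\,w$ for every $w\ne0$, so $W$ is simple. Taking $w$ of highest weight shows that the lowest weight $w_0\lambda$ equals $\lambda-\theta$ for some positive root $\theta$.

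Thus $\theta=\lambda+(-w_0\lambda)$ is a sum of two dominant weights, both nonzero on $[L,L]$. In particular, $\lambda$ is orthogonal to every component except that of $\theta$. If $\theta'$ is the highest root of this component, then $\lambda-\theta'$ is a weight of $W$, which forces $\theta=\theta'$.

By the tables in [Bo], the highest root is a fundamental weight except in type $A_r$, where it is $\omega_1+\omega_r$, and in type $C_r$, where it is $2\omega_1$. ∎

## 2. Picard number one gives a linear model

Let $X$ be as in Theorem A, and let $x$ be a $U$-fixed point of the open orbit $X^\circ$. Since $B^-U$ is open in $G$, the orbit $B^-x$ is open. So $X$ is rational, and $\operatorname{Pic}X=\mathbb Z\mathcal L$ with $\mathcal L$ ample. Linearize $\mathcal L$.

**Proposition 2.** *The bundle $\mathcal L$ is very ample, and $V=H^0(X,\mathcal L)^*$ is a direct sum of simple modules $V_0,\dots,V_n$, with highest weight vectors $v_i$ of weights $\lambda_i$, such that:*

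*(a) $X=G\cdot\mathbb P(E)\subset\mathbb P(V)$, where $E=\bigoplus_i\mathbb Cv_i$, and $X$ has rank $n$;*

*(b) on $[G,G]$, each $\lambda_i$ is zero or a fundamental weight $\omega_{\beta_i}$, and the nodes $\beta_i$ are distinct.*

We call the $\beta_i$ the *marked nodes*.

*Proof.* Put $R=\bigoplus_{d\ge0}H^0(X,\mathcal L^d)$. The $B^-$-stable prime divisors avoid $B^-x$, so there are finitely many, say $D_0,\dots,D_n$. Choose $f_i\in R_{d_i}$ with divisor $D_i$; here $d_i\ge1$. Each $f_i$ is a $B^-$-eigenvector, say of weight $-\lambda_i$. It generates a simple submodule $V_i^*$, where $V_i=V(\lambda_i)$.

Every homogeneous $B^-$-eigenvector in $R$ has a $B^-$-stable divisor, so it is a scalar times a monomial in the $f_i$. Hence the $V_i^*$ generate $R$. This gives a closed $G\times\mathbb C^*$-equivariant embedding
$$\widehat X=\operatorname{Spec}R\subset V_0\oplus\dots\oplus V_n,$$
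where $\mathbb C^*$ acts on $V_i$ with weight $d_i$. Since $\mathcal L$ is ample, $\widehat X\setminus\{0\}$ is the complement of the zero section in $\mathcal L^{-1}$. So $\mathbb C^*$ acts freely on it.

Lift $x$ to $v=\sum v_i\in\widehat X\setminus\{0\}$. Then $U$ fixes $v$, and $f_i(v)\neq0$. So each $v_i$ is a highest weight vector.

The characters $(\lambda_i,d_i)$ of $T\times\mathbb C^*$ are linearly independent, since a relation would give a nonconstant $B^-$-invariant rational function $\prod f_i^{a_i}$ on $X$. Therefore
$$(T\times\mathbb C^*)\,v=\Big\{\sum c_iv_i:\text{all }c_i\ne0\Big\},$$
and $E\subset\widehat X$. In particular $v_i\in\widehat X\setminus\{0\}$, and freeness gives $d_i=1$.

Thus $R$ is generated by $R_1=\bigoplus V_i^*$, and $X\subset\mathbb P(V)$. The subset $G\cdot\mathbb P(E)$ of $X$ is closed, because $\mathbb P(E)$ is $B$-stable and $G/B$ is complete. It contains $X^\circ$, so it equals $X$.

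Let $P_i$ be the stabilizer of $[v_i]$, and put $P=\bigcap P_i$. The projection $X^\circ\to G/P\subset\prod\mathbb P(V_i)$ is a bundle with fibre $(\mathbb C^*)^n$. This proves (a).

By (F3), the divisor of $f_i$ on $X^\circ$ is the pullback of $\sum_\alpha\langle\lambda_i,\alpha^\vee\rangle S_\alpha$. It also equals $D_i\cap X^\circ$, which is prime or empty. As the $D_i$ are distinct, (b) follows. ∎

## 3. Smoothness

**Proposition 3.** *One of the following holds: $X=G/P_0$; or $X=\mathbb P(V)$; or $n=1$ and there are two marked nodes, lying in the same component of $\Gamma$.*

*Proof.* If $n=0$, then $X=G/P_0$. Assume $n\ge1$ and fix an index $k$.

The open subset of $X$ where the $V_k$-component is nonzero projects onto $G[v_k]=G/P_k$. The fibre over $[v_k]$ consists of the points $[v_k+w]$ with $w$ in the irreducible cone
$$\mathcal C_k=P_k\cdot\bigoplus_{i\ne k}\mathbb Cv_i .$$
By (F1), this cone is smooth. It lies in its tangent space at $0$ and has the same dimension, so it is a linear space. It is also stable under scaling each $V_i$ separately. Hence
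$$\mathcal C_k=\bigoplus_{i\neq k}W_{ki},\qquad\text{where each } W_{ki}=P_k\cdot\mathbb Cv_i\text{ is a linear space.}\tag{1}$$

Suppose first that the marked nodes lie in different components. For $i\ne k$, the group $P_k$ contains the simple factor of $G$ that acts nontrivially on $V_i$, if there is one. So $W_{ki}=G\cdot\mathbb Cv_i$ is a submodule, and equals $V_i$. As $k$ is arbitrary, $G\cdot\mathbb Cv_i=V_i$ for all $i$. Different $V_i$ are acted on by different factors, so $G\cdot E=V$ and $X=\mathbb P(V)$.

Now suppose that some component contains two marked nodes. By (1), $P_k$ is transitive on $\prod_{i\ne k}\mathbb P(W_{ki})$, so
$$\dim P_k/P=\sum_{i\ne k}\dim P_k/(P_k\cap P_i).$$
The left side counts the positive roots of the Levi subgroup of $P_k$ whose support contains a marked node. The right side counts each such root once for every marked node in its support. So no root of this Levi subgroup involves two marked nodes.

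Choose marked nodes $\beta_i\ne\beta_j$ in one component at minimal distance. The sum of the simple roots on the path from $\beta_i$ to $\beta_j$ is a root. It involves these two marked nodes and no other, so it is a root of the Levi subgroup of $P_k$ for every $k\ne i,j$. Hence there is no third index, and $n=1$. ∎

From now on we are in the last case. Call the marked nodes $\alpha$ and $\beta$, and replace $G$ by the corresponding simple factor. This does not change $G\cdot\mathbb P(E)$. So $\Gamma$ is connected and
$$X=X(\alpha,\beta):=G\cdot\mathbb P(\mathbb Cv_\alpha\oplus\mathbb Cv_\beta)\subset\mathbb P(V_\alpha\oplus V_\beta),$$
where $V_\alpha=V(\omega_\alpha)$ and $V_\beta=V(\omega_\beta)$. Since $\omega_\alpha\neq\omega_\beta$, there are three $G$-orbits: $X^\circ$,
$$Y=X\cap\mathbb P(V_\alpha)=G/P_\alpha,\qquad Z=X\cap\mathbb P(V_\beta)=G/P_\beta .$$
In particular, the closed orbits determine $X$.

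Conversely, $X(\alpha,\beta)$ is defined for any two distinct nodes. By the description of the fibres above, it is smooth if and only if both cones
$$W_\beta=P_\alpha\cdot\mathbb Cv_\beta,\qquad W_\alpha=P_\beta\cdot\mathbb Cv_\alpha$$
are linear spaces. These cones have dimension at least two. They are already swept out by the Levi subgroups, because the unipotent radicals fix $v_\alpha$ and $v_\beta$. By Lemma 1, smoothness is therefore equivalent to
$$\beta\text{ is standard in }\Gamma\setminus\alpha,\quad\text{and}\quad\alpha\text{ is standard in }\Gamma\setminus\beta.\tag{$*$}$$

When $(*)$ holds, $X$ is covered by two vector bundles with zero sections $Y$ and $Z$:
$$X\setminus Z=G\times^{P_\alpha}(W_\beta\otimes\mathbb C_{-\omega_\alpha}),\qquad X\setminus Y=G\times^{P_\beta}(W_\alpha\otimes\mathbb C_{-\omega_\beta}).\tag{2}$$
These are the normal bundles $N_Y$ and $N_Z$. Both $Y$ and $Z$ have codimension at least two, so
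$$\operatorname{Pic}X=\operatorname{Pic}(X\setminus Z)=\operatorname{Pic}Y=\mathbb Z.$$
Thus every solution of $(*)$ gives a variety satisfying the hypotheses of Theorem A.

Let $\Gamma_\alpha$ be the component of $\Gamma\setminus\beta$ containing $\alpha$, and $\Gamma_\beta$ the component of $\Gamma\setminus\alpha$ containing $\beta$.

**Lemma 4.** *The pairs $\{\alpha,\beta\}$ satisfying $(*)$ are:*

- *any edge of $A_m$ or $C_m$, and the multiple edge of $B_m$, $F_4$ or $G_2$;*
- *the two ends of $A_m$ or $B_3$, and two leaves adjacent to the branch node of $D_m$.*

*Proof.* These pairs visibly satisfy $(*)$. Conversely, assume $(*)$.

Suppose $\alpha$ and $\beta$ are adjacent. Then $\Gamma$ is the chain obtained by joining the chains $\Gamma_\alpha$ and $\Gamma_\beta$ along the edge $\alpha\beta$. If one of them has type $C_r$, then $\Gamma$ ends in a double edge and a long root, so $\Gamma=C_m$. Otherwise, either $\Gamma=A_m$ or $\alpha\beta$ is the multiple edge of $\Gamma$.

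Suppose they are not adjacent. All neighbours of $\alpha$ then lie in $\Gamma_\alpha$, so $\alpha$ is a leaf of $\Gamma$. Likewise $\beta$ is a leaf. Thus $\Gamma_\alpha=\Gamma\setminus\beta$ and $\Gamma_\beta=\Gamma\setminus\alpha$.

If $\Gamma$ has a branch node, deleting either leaf must remove the branching. So both leaves are adjacent to that node, and $\Gamma=D_m$. Otherwise $\Gamma$ is a chain with ends $\alpha$ and $\beta$. If $\Gamma\neq A_m$, let $\alpha$ be the long end. Then $\Gamma_\alpha$ must have type $A$, so $\Gamma=B_m$ with $m\ge 3$. Now $\Gamma_\beta=B_{m-1}$ must have type $C$, so $m=3$. ∎

The solutions that are not simply laced are exactly the triples of Theorem A. In each, $\Gamma$ is a chain with a long end and a short end. We name the nodes as in the theorem, so that **$\beta$ is short and is nearer to the short end than $\alpha$.**

## 4. Root lengths decide homogeneity

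Every automorphism of $X$ preserves $\mathcal L$. So $\operatorname{Aut}X$ is the stabilizer of $X$ in $\mathrm{PGL}(V)$, a linear algebraic group. Its Lie algebra is $H^0(X,T_X)$.

**Lemma 5.** *The orbit $Y$ is stable under $\operatorname{Aut}^0X$ if and only if $\Gamma_\beta$ contains a root longer than $\alpha$. Symmetrically, $Z$ is stable if and only if $\Gamma_\alpha$ contains a root longer than $\beta$.*

*Proof.* By (2), a section of $N_Y$ defines a vertical vector field on $X\setminus Z$, constant along each fibre. It extends to $X$ because $\operatorname{codim}Z\ge2$. So the map $H^0(X,T_X)\to H^0(Y,N_Y)$ is surjective. Hence $Y$ is stable if and only if $H^0(Y,N_Y)=0$.

Let $\theta$ be the highest root of $\Gamma_\beta$. By (2) and Lemma 1, the fibre of $N_Y$ is simple of lowest weight $-\mu$, where
$$\mu=\omega_\alpha-\omega_\beta+\theta .$$
The weight $\mu$ is automatically dominant for the Levi subgroup of $P_\alpha$. By (F2), $N_Y$ therefore has no nonzero section if and only if
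$$\langle\mu,\alpha^\vee\rangle=1+\langle\theta,\alpha^\vee\rangle<0 .$$

The roots $\theta$ and $\alpha$ are not proportional. Their scalar product is negative, since $\alpha$ is adjacent to $\Gamma_\beta$. So $\langle\theta,\alpha^\vee\rangle\le-2$ exactly when $\theta$ is longer than $\alpha$. Finally, $\theta$ has the greatest length among the roots of $\Gamma_\beta$. ∎

The orbits of $\operatorname{Aut}^0X$ are irreducible unions of the sets $X^\circ$, $Y$ and $Z$. So each of $Y$ and $Z$ is either stable or contained in the open orbit.

If $\Gamma$ is simply laced, neither is stable, and $X$ is homogeneous.

Otherwise, $\beta$ is short and $\Gamma_\alpha$ contains the long end of $\Gamma$, so $Z$ is stable. The diagram $\Gamma_\beta$ lies on the short side of $\alpha$, so $Y$ is not stable. The orbits of $\operatorname{Aut}^0X$ are therefore $Z$ and $X\setminus Z$. The full group normalizes $\operatorname{Aut}^0X$, so it has the same two orbits.

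The exceptional divisor of the blow-up along $Z$ is $G\times^{P_\beta}\mathbb P(W_\alpha)$, which is a single $G$-orbit. So the blow-up has two orbits too.

## 5. Non-reductivity and connectedness

Assume that $\Gamma$ is not simply laced. Let $\mathbf A\subset\mathrm{GL}(V)$ be the preimage of $\operatorname{Aut}X$. It contains the torus $S=(\mathbb C^*)^2$ that scales $V_\alpha$ and $V_\beta$ separately. It preserves $V_\beta$, the span of $Z$. So its elements have the form
$$\begin{pmatrix}a&0\\c&b\end{pmatrix}\quad\text{on }V_\alpha\oplus V_\beta .$$

Conjugation by $S$ replaces $c$ by $tc$ for any $t\neq0$. Since $\mathbf A$ is closed, we may also take $t=0$. Hence
$$\mathbf A=M\ltimes J,$$
where $M$ is defined by $c=0$, and $J$ is the vector group defined by $a=1$, $b=1$.

The group $M$ preserves $Y$, while $\mathbf A$ does not. So $J$ is a nontrivial connected normal unipotent subgroup, and $\operatorname{Aut}X$ is not reductive.

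It remains to show that $M$ is connected. Its identity component $M^0$ contains the image of $G$. So $V_\alpha\oplus V_\beta$ is a faithful semisimple $M^0$-module, and $M^0$ is reductive.

Moreover, $X$ is horospherical under $M^0$. Indeed, $M^0$ preserves $X^\circ$ and its image $G/(P_\alpha\cap P_\beta)$ in $Y\times Z$. By Borel's fixed point theorem, a maximal unipotent subgroup of $M^0$ fixes a point $([y],[z])$ of this image. Being unipotent, it fixes $y$ and $z$, and hence the point $[y+z]\in X^\circ$.

We may therefore apply §§2–4 to $M^0$ in place of $G$. The group $G_1=[M^0,M^0]$ acts faithfully on $V$, and $X$ is not homogeneous. So $G_1$ is simple and not simply laced, and all its automorphisms are inner.

Every element of $M$ is thus the product of an element of $G_1$ and an element centralizing $G_1$. The latter commutes with $G$, so it lies in $S$ by Schur's lemma. Hence $M=G_1S$ is connected. **This completes the proof of Theorem A.** ∎

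*Remark.* Pasquier's explicit description of the group also follows. The group $J$ acts on $N_Y$ by translations, so it is a nonzero submodule of $H^0(Y,N_Y)=V(\mu)^*$, and therefore equals it. In cases 1–5 we have $\mu=\omega_m,\omega_3,\omega_1,\omega_4,\omega_1$ respectively. Also, $G_1$ is the image of $G$, because $\operatorname{Aut}^0(G/(P_\alpha\cap P_\beta))$ is the adjoint group of $G$ [De].

## 6. Supplement: two-orbit varieties

**Theorem B.** *Let $X$ be a smooth projective variety of Picard number one on which $\operatorname{Aut}^0X$ has exactly two orbits. Then the closed orbit $Z$ has codimension at least two.*

*Suppose that the blow-up $\widetilde X$ along $Z$ also has two orbits. If $\operatorname{Aut}^0X$ is not semisimple, then $X$ is as in Theorem A(ii). If it is semisimple, with simply connected cover $G$, then $\widetilde X=G\times^{P_\alpha}F$ for one row of the table. Each row gives exactly one such $X$.*

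| $G$ | $\alpha$ | $F$ | $\gamma$ | $\dim X$ |
|---|---|---|---|---|
| $F_4$ | $\alpha_1$ | $\mathrm{Gr}(2,6)$ | $\alpha_2+2\alpha_3+\alpha_4=\omega_3-\omega_1$ | 23 |
| $G_2\times\mathrm{SL}_2$ | $\alpha_2$ | $\mathbb P^3$ | $\alpha_0+\alpha_1=2\omega_0+2\omega_1-\omega_2$ | 8 |
| $\mathrm{Spin}_7$ | $\alpha_2$ | quadric $Q^3$ | $\frac12(\alpha_1+\alpha_3)=\omega_1+\omega_3-\omega_2$ | 10 |

Here $\alpha_0$ is the simple root of $\mathrm{SL}_2$, and the weight $\gamma$ is defined below.

The first two rows are Pasquier's $\mathbf X_1$ and $\mathbf X_2$. The third is absent from [Pa, Theorem 0.2]. In the arXiv text it is discarded in Case (e), where the quotient of $P_{\alpha_2}\subset\mathrm{Spin}_7$ by its radical is taken to be $\mathrm{PSL}_2\times\mathrm{SL}_2$. That quotient is in fact $\mathrm{SO}_4$. A quasi-homogeneous $\mathrm{Spin}_7$-tenfold of Picard number one appears in [Sp, Proposition 12], and I do not claim the variety itself as new.

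### Results used

The first two results concern a connected linear group acting faithfully on a smooth projective variety $\widetilde X$ with two orbits, the closed one being a divisor $D$. We write $\rho$ for the Picard number.

**Akhiezer's classification** ([Ak]; see also [Br1] and [Ti, §30]), which [Pa] also uses. If the group is not semisimple, then $\widetilde X=G\times^P\mathbb P(W\oplus\mathbb C)$, where $G$ is semisimple and $P$ is a parabolic subgroup transitive on $\mathbb P(W)$.

If the group is semisimple, with simply connected cover $G$, then $\widetilde X=G\times^PF$. Here $P\supset B$ acts on $F$ through a semisimple quotient with diagram $\Gamma'\subset\Gamma$. Let $-\gamma$ be the weight of the normal line to $D$ at its $B$-fixed point. Then $\gamma$ lies in the rational span of $\Gamma'$, and one of the following holds.

- **(a)** Let $W'$ be the vector representation of type $B_r$ ($r\geq 1$) or $D_r$ ($r\geq 2$), the spin representation of $B_3$, or the 7-dimensional representation of $G_2$, with highest weight $\nu$. Either $F=\mathbb P(W')$ and $\gamma=2\nu$, or $\dim W'\geq 4$, $F$ is the quadric $\{q(w)=t^2\}\subset\mathbb P(W'\oplus\mathbb C)$, and $\gamma=\nu$.
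- **(b)** $\Gamma'=C_r$ with $r\ge3$, $F=\mathrm{Gr}(2,2r)$, and $\gamma$ is the second fundamental weight of $\Gamma'$.
- **(c)** $\Gamma'=F_4$, $F$ is the Cayley plane, and $\gamma$ is the fourth fundamental weight of $\Gamma'$.
- **(d)** $\rho(F)=2$. Either $\gamma$ is dominant for $\Gamma'$, or $\Gamma'=G_2$ and $\gamma=\alpha_1+\alpha_2$.

**Knop's vanishing theorem** ([Kn, Theorem 4.1]; see also [BB]). In the semisimple case, $H^1(\widetilde X,T_{\widetilde X}(-\log D))=0$.

**The Fujiki–Nakano criterion** [FN]. Suppose a smooth divisor in a complex manifold is a bundle of projective spaces, and its normal bundle has degree $-1$ on their lines. Then it is the exceptional divisor of the blow-up of a complex manifold along the base of that bundle.

We also use Mori's contraction theorem, and Blanchard's lemma that the action of a connected group descends along a proper birational morphism to a normal variety.

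### Proof of Theorem B

**Step 1: first reductions.** If $\operatorname{Pic}^0X\ne0$, the Albanese map is finite, so $X$ has no rational curves. Then $\operatorname{Aut}^0X$ is an abelian variety and all its orbits are closed, which is impossible. So $\operatorname{Aut}^0X$ fixes an ample line bundle and is linear.

If $Z$ is a divisor, then $\widetilde X=X$. We may therefore assume throughout that $\widetilde X$ has two orbits.

In the non-semisimple case, $\widetilde X$ is horospherical under $G\times\mathbb C^*$, and so is $X$ by Blanchard's lemma. Theorem A and (2) give both assertions.

Now assume that the group is semisimple. The direct image of $T_{\widetilde X}(-\log D)$ on $X$ is the kernel of $T_X\to N_Z$. By Knop's theorem and the Leray spectral sequence, this kernel has no $H^1$. So $H^0(X,T_X)\to H^0(Z,N_Z)$ is surjective. Since $Z$ is stable,
$$H^0(Z,N_Z)=0.$$
If $Z$ were a divisor, $N_Z$ would be an ample line bundle on a flag variety and would have sections. So $\operatorname{codim}Z\ge2$ and $\rho(\widetilde X)=2$.

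**Step 2: an inequality.** Write $Z=G/Q$ with $Q\supset B$, and $N_Z=G\times^QW$. Since $D=\mathbb P(N_Z)$ is an orbit, $Q$ is transitive on $\mathbb P(W)$. So $W$ is simple, and its highest weight is $-\gamma$.

By Lemma 1, the Levi subgroup of $Q$ has a node $\alpha$ with $\langle\gamma,\alpha^\vee\rangle=-1$, and its other nodes are orthogonal to $\gamma$. Let $\theta$ be the highest root of the component of $\alpha$ in this Levi subgroup. By (F2), $\gamma+\theta$ is not dominant.

If $P=G$, we must be in the $G_2$ case of (d). Then $\theta=\alpha=\alpha_1$ and $\gamma+\theta=\omega_1$, a contradiction. So $P\ne G$. From $\rho(G/P)+\rho(F)=2$ we see that $P$ is maximal and $\rho(F)=1$. In cases (a)–(c), $\gamma$ is dominant for the Levi subgroup of $P$, so $P=P_\alpha$.

Let $I\subset\Gamma'$ be the set of nodes $\delta$ with $\langle\gamma,\delta^\vee\rangle>0$, and put $P_I=\bigcap_{\delta\in I}P_\delta$. Since $D\cap F$ is ample in $F$, the stabilizer of the $B$-fixed point of $D$ is $P_\alpha\cap P_I$. It also equals $P_\alpha\cap Q$, so $Q=P_I$. As $\gamma+\theta$ is dominant for the Levi subgroup of $Q$, some $\delta\in I$ satisfies
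$$-\langle\theta,\delta^\vee\rangle>\langle\gamma,\delta^\vee\rangle\ge1.\tag{3}$$

**Step 3: solving (3).** By (3), $\delta$ is short and $\theta$ is long, in a component $\Gamma_0$ of $\Gamma$ that is not simply laced. The support of $\theta$ is connected, contains $\alpha$ and a long node, and omits $\delta$. So $\alpha$ lies on the long side of $\delta$.

The part of $\Gamma_0$ on the short side of $\alpha$ is therefore the component of $\Gamma'$ containing $\delta$. Its node $\varepsilon$ adjacent to $\alpha$ satisfies $\langle\varepsilon,\alpha^\vee\rangle=-1$.

*Suppose $\Gamma'$ is connected.* It is a proper subchain of $\Gamma_0$, and $\varepsilon$ has coefficient $1$ in $\gamma$. This excludes $\Gamma'=B_1$, where $\gamma=2\delta$. So $\Gamma_0\ne G_2$, and (3) forces $\langle\gamma,\delta^\vee\rangle=1$. Thus $F$ is a quadric or a Grassmannian.

The vector representation of $B_r$ is excluded because $\delta$ is short. Type $D_3$ and the spin representation of $B_3$ are excluded because the end coefficients of $\nu$ are not integers. So $\Gamma'=C_r$ with $r\ge3$, and $\alpha$ is attached to its long end. This forces $\Gamma_0=F_4$ and gives row 1.

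*Suppose $\Gamma'$ is disconnected.* Then $\Gamma'=D_2=\{\delta,\delta'\}$ and $\gamma=c(\delta+\delta')$, with $c\in\{1,\frac12\}$.

If $c=1$, then (3) forces $\Gamma_0=G_2$, which gives row 2. If $c=\frac12$, then $\langle\gamma,\alpha^\vee\rangle=-1$ forces $\delta'$ to be adjacent to $\alpha$. So $\Gamma_0$ is the chain $\delta',\alpha,\delta$, with $\theta=\alpha$ long and $\delta$ short. This is $B_3$ and gives row 3.

Any further simple factor of $G$ would act trivially, so there is none. In each row $X$ is determined, since it is obtained from $\widetilde X$ by contracting the fibres of $D\to G/P_I$.

**Step 4: existence.** In rows 1 and 2, $P_\alpha$ acts on $F$ through its adjoint quotient. In row 3, $\gamma$ is an integral weight in the rational span of $\alpha_1$ and $\alpha_3$. So the simple $P_\alpha$-module of highest weight $\gamma$ is $\mathbb C^2\otimes\mathbb C^2$, with the radical acting trivially. Thus $P_\alpha$ acts on $Q^3$ through $\mathrm{SO}_4$.

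Put $\widetilde X=G\times^{P_\alpha}F$. The fibres of $D\to G/P_I$ are $\mathbb P^2,\mathbb P^1,\mathbb P^1$ in the three rows. On their lines, $D$ has degree $\langle\gamma,\alpha^\vee\rangle=-1$, and $K_{\widetilde X}$ is negative by adjunction.

Let $H$ be the pullback of the ample generator of $\operatorname{Pic}(G/P_\alpha)$. On $D$, the divisor $H+D$ corresponds to $\omega_\alpha+\gamma$, a dominant weight with support $I$. It is positive on every curve not contained in $D$, because $D$ is ample on the fibres $F$. So $H+D$ is nef, and vanishes exactly on the curves in the fibres of $D\to G/P_I$.

These curves therefore span a $K$-negative extremal ray. Its contraction gives a projective variety $X$ with $\rho(X)=1$. By Fujiki–Nakano, $X$ is smooth and $\widetilde X$ is its blow-up along $Z=G/P_I$. The group $G$ has two orbits on each.

Inequality (3) holds in the three rows, where it reads $2>1$, $3>2$ and $2>1$. So $H^0(Z,N_Z)=0$, and $\operatorname{Aut}^0X$ preserves $Z$. Thus $X$ satisfies the hypotheses of the theorem.

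Finally, $X$ is not as in Theorem A(ii): otherwise $G$ would be conjugate into the Levi subgroup $M$ of §5, and would have at least three orbits. So $\operatorname{Aut}^0X$ is semisimple. The three dimensions are distinct, so by Step 3 its simply connected cover is $G$. ∎

## References

- [Ak] D. Akhiezer, *Equivariant completions of homogeneous algebraic varieties by homogeneous divisors*, Ann. Global Anal. Geom. 1 (1983), 49–78.
- [BB] F. Bien, M. Brion, *Automorphisms and local rigidity of regular varieties*, Compositio Math. 104 (1996), 1–26.
- [Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6.
- [Br1] M. Brion, *On spherical varieties of rank one*, CMS Conf. Proc. 10 (1989), 31–41.
- [Br2] M. Brion, *The total coordinate ring of a wonderful variety*, J. Algebra 313 (2007), 61–99.
- [De] M. Demazure, *Automorphismes et déformations des variétés de Borel*, Invent. Math. 39 (1977), 179–186.
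- [FN] A. Fujiki, S. Nakano, *Supplement to "On the inverse of monoidal transformation"*, Publ. RIMS 7 (1971/72), 637–644.
- [GPPS] R. Gonzales, C. Pech, N. Perrin, A. Samokhin, *Geometry of horospherical varieties of Picard rank one*, arXiv:1803.05063.
- [Ka] A. Kanemitsu, *Fano manifolds and stability of tangent bundles*, arXiv:1912.12617.
- [Kn] F. Knop, *A Harish-Chandra homomorphism for reductive group actions*, Ann. of Math. 140 (1994), 253–288.
- [ORSW] G. Occhetta, E. Romano, L. Solá Conde, J. Wiśniewski, *Small bandwidth $\mathbb C^*$-actions and birational geometry*, arXiv:1911.12129.
- [Pa] B. Pasquier, *On some smooth projective two-orbit varieties with Picard number 1*, Math. Ann. 344 (2009), 963–987; arXiv:0801.3534.
- [Sp] *Spinorial Fano manifolds*, arXiv:2605.28712 (2026).
- [Ti] D. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.
- [VP] E. Vinberg, V. Popov, *On a class of quasihomogeneous affine varieties*, Math. USSR Izv. 6 (1972), 743–758.
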